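\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\title{The regularized Landau equation: mean field limit without well-prepared particles, and finite-time blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the mean field limit of the deterministic particle method for the regularized homogeneous Landau equation, with rates, for all exponents $-d-2<\gamma\le1$. This includes the Coulomb case. The particles need not be separated, and in dimensions two and three they need no preparation at all. The limit is global in time for $\gamma\ge-2$. For $\gamma<-2$ we assume that the limiting datum is not too concentrated, and we show that the mean field limit can fail otherwise. For $-3\le\gamma<-2$ we also show that the regularized equation can blow up in finite time. In the Coulomb case this happens for a datum which lies in $L^p$ for every finite $p$.
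\end{abstract}

\section{Introduction}
Grazing collisions in a spatially homogeneous plasma are described by the Landau equation
\[
\partial_tf=\nabla\cdot\Big\{f(v)\int_{\R^d}A(v-w)\big(\nabla\log f(v)-\nabla\log f(w)\big)f(w)\,\rd w\Big\},
\qquad A(z)=|z|^{2+\gamma}\,\Pi(z).
\]
Here $d\ge2$ and $\Pi(z)$ is the orthogonal projection onto $z^\perp$. Coulomb forces correspond to $d=3$ and $\gamma=-3$. Carrillo, Hu, Wang and Wu \cite{CHWW} obtained a deterministic particle method by replacing $\nabla\log f$ with
\[
b_f:=\nabla G*\log(G*f),
\]
where $G$ is a mollifier. As in \cite{CDDW,CDW}, we fix $\varepsilon>0$ and take the probability density $G(v)=C\varepsilon^{-d}\exp(-\sqrt{1+|v/\varepsilon|^2})$. For a probability measure $g$, set
\[
K_g(v,w):=-A(v-w)\big(b_g(v)-b_g(w)\big),\quad K_g(v,v):=0,\qquad U[g](v):=\int K_g(v,w)\,\rd g(w).
\]
The regularized equation and its particle system are
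\begin{gather}
\partial_tf+\nabla\cdot(U[f]f)=0,\qquad f_0=f^0,\label{pde}\\
\dot v_i=U[\mu^N_t](v_i),\qquad \mu^N_t=\sum_{i=1}^Nm_i\delta_{v_i(t)},\qquad m_i>0,\quad\sum_im_i=1.\label{ode}
\end{gather}

Carrillo, Delgadino and Wu \cite[Theorem 1.3]{CDW} proved that $W_\infty(\mu_t^N,f_t)\to0$ for $\gamma\in(-3,0]$ and compactly supported $f^0$, using the method of \cite{H09,CCH}. For $\gamma<-2$ they assume $f^0\in L^p$ with $d/p'>|2+\gamma|$, together with the separation condition
\begin{equation}\label{sep}
W_\infty(\mu_0^N,f^0)^{d/p'}\Big(\min_{i\ne j}|v_i(0)-v_j(0)|\Big)^{1+\gamma}\longrightarrow0 .
\end{equation}
Convergence then holds up to the time $T_M$ at which $\|f_t\|_{L^p}$ blows up. Whether $T_M$ can be finite is not decided there.

This paper removes \eqref{sep} and extends the range to $-d-2<\gamma\le1$. The lower endpoint is where $A$ ceases to be locally integrable. One would like the limit to hold for all data, and the solution $f$ to be global. We prove both statements for compactly supported data when $\gamma\ge-2$. We disprove the first for every $\gamma<-2$, and the second for $\gamma\in[-3,-2)$. The blow-up is caused by the regularization, in the sense that the Landau equation itself does not blow up \cite{GS}.

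Near the diagonal, $K_g$ has size $|v-w|^{3+\gamma}$. Mean field limits for singular kernels which do not depend on the measure have been obtained recently by H\"ofer and Schubert \cite{HS} and by Nguyen and Serfaty \cite{NS}. The first work requires control of the minimal distance and of singular sums over the particles. The second requires a smooth limit and closeness of the mollified initial densities down to the scale $N^{-1/d}$, and its sub-Coulomb theorem for $d\ge3$ also bounds a singular sum. Here we allow arbitrary configurations for every singularity weaker than $|v-w|^{-2}$, within the range above. For a different deterministic scheme, based on score matching, Kim, Lee and Son \cite{KLS} prove convergence to the Landau equation near a Maxwellian for short times. We keep $\varepsilon$ fixed throughout, and our constants depend on it.

For $\gamma\ge-3$ we use Dobrushin's coupling \cite{D} in weak--strong form, as was done for other models in \cite{CCHS}. For $\gamma<-3$ we group the particles into cells by maximizing a functional. The forces inside a cell cancel by conservation of momentum and energy, and maximality leaves little mass near the boundaries between cells. The functional combines a sup-convolution with the cost of entropy-constrained quantization \cite{CLG}. The singular solution consists of nested layers, each compressed by the strain of the outer ones. This idea comes from work on the Euler equations \cite{KS,CMZ}.

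\subsection{Main results}
Throughout, $\gamma\in(-d-2,1]$, balls are open, and
\[
\beta:=-(2+\gamma)\in[-3,d),\qquad [g]_s:=\sup_{v\in\R^d,\,r>0}r^{-s}g(B(v,r)).
\]
The Coulomb exponent is $\beta=1$. We make the following assumptions on the probability measure $f^0$.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A1} If $\gamma\ge-2$, then $f^0$ has compact support.
\item\label{A2} If $\gamma<-2$, then $[f^0]_s<\infty$ for some $s\in(\beta,d]$.
\end{enumerate}
By H\"older's inequality, the $L^p$ hypothesis of \cite{CDW} implies \ref{A2} with $s=d/p'$. A \emph{solution} of \eqref{pde} is a weakly continuous curve of probability measures which solves it in distributions, and for which the radius of the support (if $\gamma\ge-2$) or $[f_t]_s$ (if $\gamma<-2$) is locally bounded in time.

\begin{theorem}[The continuum solution]\label{thm:wp}
Under \ref{A1} and \ref{A2}, equation \eqref{pde} has a unique solution on a maximal interval $[0,T_M)$. If $\gamma\in[-2,1]$, then $T_M=\infty$. If $\gamma<-2$ and $f^0\in L^p$ with $d/p'>\beta$, then $\|f_t\|_{L^p}$ is locally bounded on $[0,T_M)$, and it is unbounded if $T_M<\infty$.
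\end{theorem}

Particles which start at the same point are merged, so the initial points are distinct.

\begin{lemma}[The particle solution]\label{lem:ode}
The system \eqref{ode} has a unique global solution, and no two particles collide.
\end{lemma}

For $\gamma<-3$ we work in the distance $W_1$.
\begin{enumerate}[label=\textbf{B\arabic*}]
\item\label{B1} The measure $f^0$ has a finite first moment, and $W_1(\mu_0^N,f^0)\to0$.
\end{enumerate}
Let $\ell_N\to0$ be any positive sequence such that, for some $D$ independent of $N$,
\begin{equation}\label{ell}
\mu^N_0(B(v,r))\le Dr^s\qquad\text{for all }v\in\R^d,\ r\ge\ell_N .
\end{equation}
This is not an extra hypothesis. Indeed $\mu_0^N(B(v,r))\le f^0(B(v,2r))+W_1(\mu_0^N,f^0)/r$, so $\ell_N=W_1(\mu_0^N,f^0)^{1/(1+s)}$ is always admissible. One may also take $\ell_N=W_\infty(\mu^N_0,f^0)$ if this tends to zero. The next condition is void unless $d\ge4$.
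\begin{enumerate}[label=\textbf{B\arabic*},start=2]
\item\label{B2} If $\gamma\le-5$, then $\min_im_i\ge\ell_N^{s+\kappa}$ for some $\kappa\ge0$ with $\kappa(\beta-3)<s-\beta$.
\end{enumerate}
If $\gamma>-5$ we set $\kappa=0$.

\begin{theorem}[Mean field limit]\label{thm:mf}
Assume \ref{A1} and \ref{A2}, and let $T<T_M$.
\begin{enumerate}[label=(\roman*)]
\item Let $\gamma\in[-3,1]$. If $\gamma\ge-2$, suppose that all $\mu_0^N$ are supported in one ball. There is $C$ such that, for all $N$ and $q\in[1,\infty]$,
\[
\sup_{t\le T}W_q(\mu^N_t,f_t)\le C\,W_q(\mu^N_0,f^0).
\]
\item Let $\gamma\in(-d-2,-3)$, and assume \ref{B1} and \ref{B2}. For every $1\le a<(s-\kappa(\beta-3))/\beta$ there is $C$ such that, for all large $N$,
\[
\sup_{t\le T}W_1(\mu^N_t,f_t)\le C\big(W_1(\mu^N_0,f^0)+\ell_N^a\big).
\]
\end{enumerate}
\end{theorem}

Part (i) with $q=\infty$ contains \cite[Theorem 1.3]{CDW}. For Monte Carlo initialization, all conditions on the particles hold automatically.

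\begin{corollary}\label{cor}
Let $f^0$ have a finite first moment and satisfy \ref{A1} and \ref{A2}. Let the $v_i(0)$ be independent with law $f^0$, and let $m_i=1/N$. For $T<T_M$ there is $C$ such that, almost surely for all large $N$,
\[
\sup_{t\le T}W_1(\mu^N_t,f_t)\le C\,W_1(\mu^N_0,f^0).
\]
\end{corollary}

If $d\ge3$ and $f^0$ is a bounded density with compact support, then $\E W_1(\mu_0^N,f^0)\le CN^{-1/d}$ by \cite{FG}. No measures with $N$ atoms approximate $f_t$ at a better rate; see \eqref{lower}. The last two theorems explain why $T_M$ and \ref{A2} appear.

\begin{theorem}[Blow-up]\label{thm:blow}
Let $\gamma\in[-3,-2)$. There is a compactly supported probability density $f^0$, lying in $L^p$ for every finite $p\ge1$ with $(3+\gamma)p<1$, for which $T_M<\infty$.
\end{theorem}

Since $d\ge2$, some of these exponents satisfy $d/p'>\beta$. Thus the blow-up alternative in \cite[Theorem 1.1]{CDW} occurs for every $\gamma\in(-3,-2)$.

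\begin{theorem}[Failure for concentrated data]\label{thm:fail}
Let $\gamma<-2$. There are a compactly supported probability measure $f^0$, a time $t_0>0$, and two sequences of particle solutions $\nu^n,\tilde\nu^n$ whose initial data converge to $f^0$ in $W_\infty$, such that
\[
W_\infty(\nu^n_t,f^0)\to0,\qquad\liminf_{n\to\infty}W_1(\tilde\nu^n_t,f^0)>0\qquad\text{for every }t\in(0,t_0].
\]
\end{theorem}

We do not decide whether bounded data can blow up, whether the particles converge after $T_M$, or whether \ref{B2} is necessary.

\section{Estimates on the velocity}
Constants implied by $\lesssim$ may depend on $d,\gamma,\varepsilon,s$ and on other fixed exponents. The mollifier satisfies $|\nabla^kG|\le C_kG$ and $G(v+u)\le e^{|u|/\varepsilon}G(v)$. Since $b_g=G*\nabla\log(G*g)$, it follows that
\begin{equation}\label{bbound}
\|\nabla^kb_g\|_{L^\infty}\le C_k\qquad(k\ge0),
\end{equation}
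uniformly over probability measures $g$. Momentum and energy are conserved because
\begin{equation}\label{struct}
K_g(v,w)=-K_g(w,v),\qquad (v-w)\cdot K_g(v,w)=0 .
\end{equation}

\begin{lemma}\label{lem:K}
Let $z=v-w$, $z'=v'-w'$ and $\Delta=|v-v'|+|w-w'|$. Then $|K_g(v,w)|\lesssim|z|^{-\beta}\min(1,|z|)$, $|\nabla K_g(v,w)|\lesssim|z|^{-\beta}$, and
\[
|K_g(v,w)-K_g(v',w')|\lesssim\Delta\times
\begin{cases}
R^{-\beta},&\beta\le0,\quad v,w,v',w'\in B(0,R),\\
|z|^{-\beta},&0<\beta\le1,\\
|z|^{-\beta}+|z'|^{-\beta},&\beta>1.
\end{cases}
\]
\end{lemma}
\begin{proof}
The first two bounds follow from \eqref{bbound}. The mean value theorem gives the third if $\beta\le0$ or $\Delta\le|z|/2$. Otherwise $|z|,|z'|\le3\Delta$, and the difference is $\lesssim|z|^{1-\beta}+|z'|^{1-\beta}$. This settles the case $\beta>1$. For $0<\beta\le1$ the last sum is $\lesssim\Delta^{1-\beta}\lesssim\Delta|z|^{-\beta}$.
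\end{proof}

For $\beta>0$ put $P(g):=\sup_v\int|v-w|^{-\beta}\,\rd g(w)$. Lemma \ref{lem:K} and a dyadic decomposition give
\begin{equation}\label{lip}
\|U[g]\|_{W^{1,\infty}}\lesssim P(g)\lesssim1+[g]_s .
\end{equation}

The next lemma controls the support for hard potentials. It says that an infinitesimal linear contraction of $g$ does not increase $-\int(G*g)\log(G*g)$. For Gaussian mollifiers this is a case of the entropic Kneser--Poulsen theorem \cite{AL}. The parameter $\tau$ in the proof plays the role of the two added dimensions in \cite{BC}.

\begin{lemma}\label{lem:sign}
If $g$ has compact support and $M$ is a symmetric nonnegative matrix, then $\int w\cdot Mb_g(w)\,\rd g(w)\le0$.
\end{lemma}
\begin{proof}
Write $G(x)=\phi(|x|^2/2)$. For $\tau\ge0$ let $G_\tau(x)=\phi(|x|^2/2+\tau)$, $H_\tau=-\partial_\tau G_\tau>0$, $\rho_\tau=G_\tau*g$ and $b_\tau=G_\tau*\nabla\log\rho_\tau$. Then $\nabla G_\tau=-xH_\tau$ and $(1+|x|)H_\tau\lesssim G_\tau$. In particular $b_\tau\to0$ uniformly as $\tau\to\infty$. Differentiating and integrating by parts,
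\[
-\partial_\tau b_\tau(w)=\int\frac{H_\tau(x-w)\nabla\rho_\tau(x)+\nabla G_\tau(x-w)\,\partial_\tau\rho_\tau(x)}{\rho_\tau(x)}\,\rd x
=\int k_\tau(w,w')(w'-w)\,\rd g(w'),
\]
where $k_\tau(w,w')=\int H_\tau(x-w)H_\tau(x-w')\rho_\tau(x)^{-1}\rd x$ is symmetric and positive. Therefore
\[
\int w\cdot Mb_g\,\rd g=-\frac12\int_0^\infty\!\!\iint k_\tau(w,w')\,(w-w')\cdot M(w-w')\,\rd g(w)\,\rd g(w')\,\rd\tau\le0.\qedhere
\]
\end{proof}

\subsection{Dependence of the velocity on the measure}
Let $X,Y$ be random variables with laws $f,g$, and suppose that $\|X-Y\|_q<\infty$ for some $q\in[1,\infty]$. A star denotes an independent copy, and $\E_*$ the expectation over it.

\begin{lemma}\label{lem:meas}
There is a random variable $E\ge0$ with $\|E\|_q\lesssim\|X-Y\|_q$ such that
\[
|(K_f-K_g)(X,X_*)|\le|X-X_*|^{-\beta}(E+E_*).
\]
Moreover $\|b_f-b_g\|_{L^\infty}\lesssim W_\infty(f,g)$.
\end{lemma}
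\begin{proof}
Let $f_\theta$ be the law of $X_\theta=(1-\theta)X+\theta Y$. Then
\[
|\partial_\theta\log(G*f_\theta)(x)|\lesssim D_\theta(x):=\frac{\E[\,|X-Y|\,G(x-X_\theta)]}{\E[G(x-X_\theta)]},
\qquad|\partial_\theta b_{f_\theta}|\lesssim G*D_\theta .
\]
This proves the last assertion. Applying Jensen's inequality twice,
\[
\E\big[(G*D_\theta)(X_\theta)^q\big]\le\int D_\theta^q\,(G*f_\theta)\,\rd x\le\E|X-Y|^q ,
\]
with the usual change for $q=\infty$. If $|X-Y|\le1$, then $(G*D_\theta)(X)\lesssim(G*D_\theta)(X_\theta)$. If $|X-Y|>1$, we use \eqref{bbound}. In both cases
\[
E:=|b_f(X)-b_g(X)|\lesssim|X-Y|+\int_0^1(G*D_\theta)(X_\theta)\,\rd\theta .\qedhere
\]
\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
With a constant independent of $q$,
\[
\|U[f](X)-U[g](Y)\|_q\lesssim\|X-Y\|_q\times
\begin{cases}
R^{-\beta},&\beta\le0,\quad\supp f,\supp g\subset B(0,R),\\
P(f),&0<\beta\le1,\\
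P(f)+P(g),&\beta>1.
\end{cases}
\]
Also $|U[f]-U[g]|\lesssim R^{-\beta}W_\infty(f,g)$ on $B(0,R)$ in the first case, and $|U[f]-U[g]|\lesssim(P(f)+P(g))W_\infty(f,g)$ on $\R^d$ in the other two.
\end{proposition}
\begin{proof}
Write the difference as $\E_*[(K_f-K_g)(X,X_*)]+\E_*[K_g(X,X_*)-K_g(Y,Y_*)]$ and apply Lemmas \ref{lem:meas} and \ref{lem:K}. For $\beta>0$, Schur's test shows that $F\mapsto\E_*[|X-X_*|^{-\beta}F_*]$ has norm at most $P(f)$ on every $L^q$. The same holds with $Y$ and $g$. The pointwise bounds follow from the same decomposition, with the first argument of the kernels fixed.
\end{proof}

For $0<\beta\le1$ the first estimate requires nothing of $g$. This is what removes \eqref{sep} in that range.

\section{The continuum model}
We use the standard fact that a solution of a continuity equation with a bounded Lipschitz field is the push-forward of its initial datum by the flow \cite[Section 8.1]{AGS}. For $\beta\le0$ we first cut off the field outside a ball containing the supports.

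\begin{proof}[Proof of Theorem \ref{thm:wp}]
\emph{Existence and uniqueness.} Let $g^0_t=f^0$, and let $g^{n+1}_t$ be the push-forward of $f^0$ by the flow $\Phi^{n+1}_t$ of $U[g^n]$. The flow of a $\Lambda(t)$-Lipschitz field multiplies $[\cdot]_s$ by at most $\exp(s\int\Lambda)$. If $\beta>0$, then \eqref{lip} gives $[g^n_t]_s\le2[f^0]_s$ for all $n$, on an interval whose length depends only on $[f^0]_s$. If $\beta\le0$ and $\supp f^0\subset B(0,R)$, the supports stay in $B(0,2R)$ for a time depending only on $R$.

By Proposition \ref{prop:stab} and Gr\"onwall's lemma, $d_n(t)=\sup_{\supp f^0}|\Phi^{n+1}_t-\Phi^n_t|$ satisfies $d_n(t)\le C\int_0^td_{n-1}$. Hence the flows converge, and the limit gives a solution. Applying the same proposition with $q=\infty$ to the flows of two solutions gives uniqueness.

\emph{Maximal time for $\beta>0$.} Both $[f_t]_s$ and $\|f_t\|_{L^p}$ grow at most by the factor $\exp(C\int_0^tP(f_\tau)\,\rd\tau)$. The solution can be continued while $[f_t]_s$ is bounded. Since $P(f)\lesssim1+\|f\|_{L^p}$ when $d/p'>\beta$, the statement on $L^p$ follows.

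\emph{Maximal time for $\beta\le0$.} After a translation, $\int w\,\rd f_t=0$. Let $e$ be the conserved value of $\int|w|^2\rd f_t$, and let $R(t)=\max(1,\max_{\supp f_t}|v|)$. For $|v|\le R$, the identity $A(z)z=0$ gives
\[
v\cdot U[f](v)=-\int w\cdot A(v-w)\big(b_f(v)-b_f(w)\big)\,\rd f(w).
\]
If $\gamma\le0$, this is $\lesssim\sqrt e\,R^2$. If $0<\gamma\le1$, then $|A(v-w)-A(v)|\lesssim R^{1+\gamma}|w|$. The vanishing of the momentum and Lemma \ref{lem:sign} yield
\[
v\cdot U[f](v)\le\int w\cdot A(v)b_f(w)\,\rd f(w)+CeR^{1+\gamma}\le CeR^2 .
\]
Integrating along characteristics, we find in both cases
\begin{equation}\label{radius}
R(t)\le R(0)\exp\big(C(1+e)t\big).
\end{equation}
Hence $T_M=\infty$.
\end{proof}

\section{The mean field limit}
We drop the index $N$. Lemma \ref{lem:ode} is proved in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm:mf}(i)]
Let $(X_0,Y_0)$ be an optimal coupling of $f^0$ and $\mu_0$ for $W_q$. Let $X_t$ follow the flow of $U[f_t]$, and let $Y_t$ follow the particle which starts at $Y_0$. Their laws are $f_t$ and $\mu_t$. If $\beta\le0$, then \eqref{radius} applies to both curves. If $0<\beta\le1$, then $P(f_t)$ is bounded on $[0,T]$. Proposition \ref{prop:stab} and Gr\"onwall's lemma give $\|X_t-Y_t\|_q\le e^{Ct}\|X_0-Y_0\|_q$.
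\end{proof}

In Steps 1--3 we take $\beta>1$. We fix $\theta\ge0$ with $\theta>\beta-3$, choosing $\theta=0$ if $\beta<3$. We write $m_{\min}=\min_im_i$.

\subsection{Step 1: optimal cells}
A \emph{clustering} is a family of disjoint nonempty sets $I\subset\{1,\dots,N\}$, called cells, each with a centre $c_I\in\R^d$. The indices in no cell form a set $I_0$. The cells and $I_0$ are the \emph{classes}, and $i\not\sim j$ means that $i$ and $j$ lie in different classes. Put $M_I=\sum_{i\in I}m_i$. For $h>0$ and a $1$-Lipschitz function $\varphi$, consider
\begin{equation}\label{F}
F=\sum_{\text{cells }I}\Big[\sum_{i\in I}m_i\Big(\varphi(c_I)-\frac{|v_i-c_I|^2}h\Big)+hM_I\log M_I\Big].
\end{equation}
Let $J_h(\mu,\varphi)$ be the maximum of $F$ over all clusterings. It is attained, because there are finitely many choices of cells and $F\to-\infty$ when a centre escapes to infinity. Set $\xi_i=v_i-c_I$ for $i$ in a cell $I$, and $\xi_i=0$ for $i\in I_0$. Let $\MM$ be the total mass of the cells.

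\begin{proposition}\label{prop:cells}
Suppose that $\mu(B(v,h))\le\mm$ for all $v$. Then every maximizing clustering satisfies $\sum_im_i|\xi_i|^2\lesssim h^2\MM$ and
\[
\sum_{i\not\sim j,\ |v_i-v_j|\le2h}m_im_j\,(|\xi_i|+|\xi_j|)\,|v_i-v_j|^{1-\beta}
\lesssim h^{2-\beta}\,\mm\Big(\frac{\mm}{m_{\min}}\Big)^\theta\MM .
\]
\end{proposition}
\begin{proof}
By scaling we may take $h=1$. The function $\Theta(M)=M\log M$ satisfies
\begin{equation}\label{convex}
\begin{split}
\Theta(M-\sigma)&\ge\Theta(M)-\sigma(\log M+1)+\frac{\sigma^2}{2M}\qquad(0\le\sigma\le M),\\
\Theta(M+\sigma)&\ge\Theta(M)+\sigma(\log M+1)+\frac{\sigma^2}{2(M+\sigma)}\qquad(\sigma\ge0).
\end{split}
\end{equation}

\emph{Tails.} Suppose that the particles of a cell $I$ lying in $B(x,1)$ have mass $\sigma>0$, and let $\rho=|x-c_I|$. Turn them into a new cell with centre $x$. For each of them, $|v_i-c_I|^2-|v_i-x|^2\ge\rho^2-2\rho$. Also $\varphi(x)\ge\varphi(c_I)-\rho$. So $F$ changes by at least $\sigma(\rho^2-3\rho-1+\log(\sigma/M_I))$, and maximality gives $\sigma\le M_Ie^{1+3\rho-\rho^2}$. Covering $\R^d$ by unit balls, we obtain
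\begin{equation}\label{tail}
\sum_{i\in I,\ |\xi_i|\ge\rho}m_i\lesssim M_Ie^{-\rho^2/2}\qquad(\rho\ge0).
\end{equation}
This proves the first estimate. It also shows that half of the mass of each cell lies within a fixed distance of its centre. Hence
\begin{equation}\label{count}
\sum_{I:\ c_I\in B(x,\rho)}M_I\lesssim\rho^d\,\mm\qquad(x\in\R^d,\ \rho\ge1).
\end{equation}

\emph{Boundary layers.} Put $p_I(v)=\varphi(c_I)-|v-c_I|^2+\log M_I+1$ for a cell $I$, and $p_{I_0}=0$. For distinct classes $I,I'$ and $\lambda\ge0$, let $\sigma_{I,I'}(\lambda)$ be the mass of
\[
\{i\in I:\ (p_I-p_{I'})(v_i)\le\lambda\}.
\]
Move this set, of mass $\sigma$, from $I$ to $I'$, keeping the centres fixed. By \eqref{convex}, $F$ changes by at least $-\lambda\sigma+\sigma^2/(2M_I)$ if $I$ is a cell. If $I=I_0$, it changes by at least $-\lambda\sigma+\sigma^2/(2(M_{I'}+\sigma))$. Therefore, for every cell $I$,
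\begin{equation}\label{layer}
\sigma_{I,I'}(\lambda)\le2\lambda M_I\quad(\lambda\ge0),\qquad
\sigma_{I_0,I}(\lambda)\le4\lambda M_I\quad(0\le\lambda\le\tfrac14).
\end{equation}
Taking $\lambda=0$ shows that $p_I(v_i)>p_{I'}(v_i)$ whenever $i$ belongs to a class $I\ne I'$.

\emph{Counting pairs.} For $0<r\le2$ and an integer $n\ge1$, let $\pi(r,n)$ be the sum of $m_im_j$ over the pairs with
\[
i\not\sim j,\qquad|v_i-v_j|\le r,\qquad n-1\le\max(|\xi_i|,|\xi_j|)<n .
\]
By \eqref{tail}, $\pi(r,n)\lesssim\mm\MM e^{-(n-1)^2/2}$. For a second bound, take such a pair with $i$ in a cell $I$ and $j$ in a class $I'$. The function $p_I-p_{I'}$ is positive at $v_i$ and negative at $v_j$, and the two values differ by at most $\lambda:=8nr$. So $i$ is counted in $\sigma_{I,I'}(\lambda)$ and $j$ in $\sigma_{I',I}(\lambda)$.

If $I'$ is a cell, these pairs have mass at most $4\lambda^2M_IM_{I'}$, and $|c_I-c_{I'}|<4n$. If $I'=I_0$, their mass is $\lesssim\lambda^2M_I\mm$. This follows from \eqref{layer} and \eqref{count} when $\lambda\le1/4$, and from $\mu(B(v_i,3))\lesssim\mm$ otherwise. Summing with the help of \eqref{count},
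\[
\pi(r,n)\lesssim n^{d+2}r^2\,\mm\MM .
\]
Finally, if $\pi(r,n)\ne0$, then $m_{\min}\le2\lambda M_I\lesssim nr\mm$ for some cell $I$. We combine this with a weighted geometric mean of the two bounds. For every $\nu\in(0,2)$ there are $C_\nu,c_\nu>0$ with
\[
\pi(r,n)\le C_\nu\,r^{2-\nu+\theta}e^{-c_\nu n^2}\,\mm\,(\mm/m_{\min})^\theta\MM .
\]
The sum in the statement is $\lesssim\sum_n\sum_rn\,r^{1-\beta}\pi(r,n)$, where $r$ runs over $2,1,\frac12,\dots$. This series converges if $\nu<3-\beta+\theta$.
\end{proof}

\subsection{Step 2: removing the close interactions}
Let $\chi$ be a smooth function with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. For $0<h<1/2$ put
\[
K^h_g(v,w)=\chi(|v-w|/h)K_g(v,w),\qquad u_t(v)=\int K^h_{\mu_t}(v,w)\,\rd\mu_t(w).
\]
Lemma \ref{lem:K} holds for $K^h_g$ with the same proof, uniformly in $h$. Let $\Phi_t$ be the flow of $u$, and let $\tilde\mu_t=\Phi_t\#\mu_0$.

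\begin{proposition}\label{prop:compare}
Let $t_1\le T$. Suppose that, for $t\le t_1$, the field $u_t$ is $\Lambda$-Lipschitz and $\mu_t(B(v,h))\le\mm$ for all $v$, where
\begin{equation}\label{small}
\mm\,(\mm/m_{\min})^\theta\le h^\beta .
\end{equation}
There is $C_*=C_*(\Lambda,T)$ with the following property. For every $1$-Lipschitz $\psi$, every finite family of disjoint cubes $Q$ of side $h$, and all weights $w_Q\in(0,1]$,
\begin{equation}\label{compare}
\sum_Q\int_Q\Big(\psi-C_*h\log\frac e{w_Q}\Big)\rd\mu_{t_1}
\le\int(\psi+C_*h)_+\,\rd\tilde\mu_{t_1}+C_*h\sum_Qw_Q .
\end{equation}
\end{proposition}
\begin{proof}
The functions $\varphi_t=e^{-\Lambda T}\psi\circ\Phi_{t_1}\circ\Phi_t^{-1}-C_1ht$ are $1$-Lipschitz. We claim that the continuous function $J(t)=J_h(\mu_t,\varphi_t)$ is nonincreasing on $[0,t_1]$ if $C_1$ is a large multiple of $1+\Lambda$.

Take a maximizing clustering at time $t$. At other times keep its cells, and let its centres move along the flow of $u$. Let $F(\cdot)$ be the resulting value of \eqref{F}, and put $k_{ij}=(K_{\mu_t}-K^h_{\mu_t})(v_i,v_j)$. By antisymmetry,
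\[
F'(t)=-C_1h\MM-\frac2h\sum_I\sum_{i\in I}m_i\,\xi_i\cdot\big(u_t(v_i)-u_t(c_I)\big)
-\frac1h\sum_{i,j}m_im_j\,(\xi_i-\xi_j)\cdot k_{ij}.
\]
If $i$ and $j$ are in the same class, then $\xi_i-\xi_j$ equals $v_i-v_j$ or $0$. By \eqref{struct}, these pairs contribute nothing. Proposition \ref{prop:cells} and \eqref{small} therefore give
\[
F'(t)\le(-C_1+C\Lambda+C)h\MM\le0 .
\]
Since $J(t)-J(t')\le F(t)-F(t')$ for $t'<t$, the upper left Dini derivative of $J$ is nonpositive. The claim follows.

Since $\varphi_0(c)-|v-c|^2/h\le\varphi_0(v)+h/4$ and $M_I\le1$, we have $J(0)\le\int(\varphi_0+h/4)_+\,\rd\mu_0$. To bound $J(t_1)$ from below, use the occupied cubes as cells and their midpoints as centres, and apply the inequality $M\log M\ge M\log w_Q-w_Q$. Multiplying $J(t_1)\le J(0)$ by $e^{\Lambda T}$ gives \eqref{compare}.
\end{proof}

\subsection{Step 3: closing the estimates}
\begin{proof}[Proof of Theorem \ref{thm:mf}(ii)]
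Choose $\theta$ as above and $a'$ with $a<a'<(s-\kappa\theta)/\beta$. Let $\ell=\ell_N$ and $h=\ell^{a'}$, so that $h\log(1/h)=o(\ell^a)$. By Lemma \ref{lem:K} there is $C_0$ with
\[
|\nabla u_t(v)|\le C_0\int\max(|v-w|,h)^{-\beta}\,\rd\mu_t(w).
\]
Set $\Lambda=C_0(\sup_{t\le T}P(f_t)+3)$ and $D_1=4D(4e^{\Lambda T})^s+1$. For a constant $\eta\in(0,1)$ chosen below, let $t_*\le T$ be the largest time such that, on $[0,t_*]$,
\begin{equation}\label{boot}
W_1(\mu_t,f_t)\le\eta,\qquad\mu_t(B(v,r))\le2^sD_1r^s\quad(v\in\R^d,\ r\ge\ell).
\end{equation}

We first check the hypotheses of Proposition \ref{prop:compare} on $[0,t_*]$. For $\rho\in[\ell,1]$, the function $\max(|\cdot|,\rho)^{-\beta}$ is $\beta\rho^{-\beta-1}$-Lipschitz. Splitting the integral at $|v-w|=\rho$ gives
\[
\int\max(|v-w|,h)^{-\beta}\rd\mu_t(w)\le P(f_t)+CD_1\rho^{s-\beta}+\beta\rho^{-\beta-1}\eta+CD_1\ell^sh^{-\beta}.
\]
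Choose $\rho$ small, then $\eta$ small, and then $N$ large, so that each of the last three terms is at most $1$. Then $u_t$ is $\Lambda$-Lipschitz. With $\mm=2^sD_1\ell^s$, condition \eqref{small} holds for large $N$, because $s-\kappa\theta>a'\beta$.

We now use \eqref{compare} twice at each time $t\le t_*$. First let $\ell\le r\le1$ and $\psi=3r-|\cdot-v|$. Take the cubes of a grid of mesh $h$ which meet $B(v,r)$, with $w_Q=h^d$. For large $N$ the integrand on the left is at least $r$, and we obtain
\begin{equation}\label{impr}
\mu_t(B(v,r))\le4\tilde\mu_t(B(v,4r))+r^d\le D_1r^s .
\end{equation}
The last step uses \eqref{ell} and the Lipschitz bound $e^{\Lambda T}$ on $\Phi_t^{-1}$. For $r>1$ the bound $D_1r^s$ is trivial.

Next let $\psi\ge0$ be bounded and $1$-Lipschitz. Take all occupied cubes of the grid, with $w_Q=h^de^{-|x_Q|}$, where $x_Q$ is the midpoint of $Q$. Then $\sum_Qw_Q\lesssim1$. The first moment of $\mu_t$ is bounded, by \eqref{boot} and \eqref{lip}. Kantorovich duality gives
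\begin{equation}\label{near}
W_1(\mu_t,\tilde\mu_t)\le Ch\log(1/h).
\end{equation}

It remains to compare $\tilde\mu$ with $f$. Write
\[
U[f](v)-u(v)=\int(K_f-K_\mu)(v,\cdot)\,\rd f+\int(K_\mu-K_\mu^h)(v,\cdot)\,\rd f+\int K^h_\mu(v,\cdot)\,\rd(f-\mu).
\]
In $L^1(f)$, the first term is $\lesssim P(f)W_1(\mu,f)$ by Lemma \ref{lem:meas}, and the second is $\lesssim hP(f)$. The third is $\lesssim P(f)W_1(\mu,f)$, because Lemma \ref{lem:K} gives
\[
\int|K^h_\mu(v,w)-K^h_\mu(v,w')|\,\rd f(v)\lesssim P(f)|w-w'| .
\]
Let $(X_0,Y_0)$ be optimal for $W_1(f^0,\mu_0)$. Let $X_t$ follow $U[f_t]$ and $Y_t$ follow $u_t$. By the above and \eqref{near}, $\delta(t)=\E|X_t-Y_t|$ satisfies $\delta'\le C(\delta+h\log(1/h))$. Hence, on $[0,t_*]$,
\[
W_1(\mu_t,f_t)\le C\big(W_1(\mu_0,f^0)+\ell^a\big).
\]
For large $N$ this is less than $\eta/2$. For a short time after $t_*$ each particle moves by less than $\ell$, so \eqref{impr} implies the second bound in \eqref{boot} there. Thus \eqref{boot} extends beyond $t_*$ unless $t_*=T$.
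\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thm:mf}(i) we may assume $\gamma<-3$. The law of large numbers gives \ref{B1}. Let $\ell_N=(\log N/N)^{1/s}$, and let $Q$ be a dyadic cube of side $r\in[\ell_N,1]$. For a large constant $D'$, Chernoff's bound gives
\[
\mathbb P\big(\mu^N_0(Q)\ge D'r^s\big)\le\Big(\frac{ef^0(Q)}{D'r^s}\Big)^{D'Nr^s}\le Cf^0(Q)N^{-3}.
\]
Sum over the cubes and the $O(\log N)$ scales. By the Borel--Cantelli lemma, \eqref{ell} holds almost surely for large $N$. Condition \ref{B2} holds for every small $\kappa>0$.

Finally, $N$ balls of radius $(2N[g]_s)^{-1/s}$ carry at most half of the mass of a probability measure $g$. So every probability measure $\nu$ with $N$ atoms satisfies
\begin{equation}\label{lower}
W_1(\nu,g)\ge\tfrac12(2N[g]_s)^{-1/s}.
\end{equation}
For $a>1$ this gives $\ell_N^a=o(W_1(\mu_0^N,f^0))$, and Theorem \ref{thm:mf}(ii) concludes the proof.
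\end{proof}

\section{Blow-up and failure of the mean field limit}
Both constructions place a small mass near the origin. A distant background makes $\nabla b$ anisotropic there.

\begin{lemma}\label{lem:back}
The map $(g,v)\mapsto\nabla b_g(v)$ is continuous for weak convergence. Let $\sigma$ be an even probability measure on the unit sphere, let $V$ be the span of its support, and let $g_R$ be its dilation by $R$. As $R\to\infty$, $\nabla b_{g_R}(0)$ converges to a symmetric matrix which is positive definite on $V$ and vanishes on $V^\perp$.
\end{lemma}
\begin{proof}
Continuity follows from dominated convergence in $\nabla b_g=\nabla G*\nabla\log(G*g)$. The functions $\log(G*g_R)(v)-\log G(Re_1)$ are bounded by $|v|/\varepsilon$ in absolute value, and they converge to $L(v)=\log\int e^{v\cdot\omega/\varepsilon}\rd\sigma(\omega)$. So the limit is $(G*\nabla^2L)(0)$. Finally, $\varepsilon^2\nabla^2L(v)$ is the covariance matrix of a measure equivalent to $\sigma$.
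\end{proof}

\subsection{Proof of Theorem \ref{thm:blow}}
Here $0<\beta\le1$. Write $v=(x,y)\in\R\times\R^{d-1}$. All measures below are invariant under $O(1)\times O(d-1)$, and the solution keeps this symmetry by uniqueness.

The mechanism is as follows. Mass on the $x$-axis contracts the $y$-directions near the origin. This contraction turns a thin flat layer into more mass on the axis, which speeds up the contraction of the next layer. Infinitely many layers collapse in finite time.

\paragraph{The datum.}
Apply Lemma \ref{lem:back} to the uniform measure on the unit sphere of $\{x=0\}$, and mollify. This gives a smooth, compactly supported, invariant probability density $g$ which vanishes on $B(0,2)$, such that $\nabla b_g(0)=\diag(\lambda_1,\lambda_\perp I_{d-1})$ with $\lambda_\perp>\lambda_1$. For a large integer $n$, let
\begin{align*}
\delta_n&=e^{-n^2},&L_n&=e^{-n^3},&m_n&=\tfrac15n^{10}\delta_n^\beta,\\
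\delta_k&=e^{-k^3},&L_k&=e^{-k^2},&m_k&=k^9\delta_k^\beta\qquad(k>n).
\end{align*}
The $k$th layer $f^0_k$ has mass $m_k$ and constant density on
\[
\{\delta_k\le|x|\le(1+1/k)\delta_k,\quad L_k\le|y|\le2L_k\}.
\]
Set $f^0=(1-\sum_km_k)g+\sum_{k\ge n}f_k^0$. For $k>n$ we have $\|f_k^0\|_{L^p}=\exp(-(\beta-1/p')k^3+O(k^2))$. So $f^0\in L^p$ whenever $1/p'<\beta$, which for finite $p$ means $(3+\gamma)p<1$.

Suppose, for a contradiction, that $T_M=\infty$. Let $f_k(t)$ be the image of $f_k^0$ under the flow, and write $\nabla b_{f_t}(0)=\diag(\lambda_1(t),\lambda_\perp(t)I_{d-1})$. Since $|K|\lesssim1$, Lemma \ref{lem:back} shows that $\lambda_\perp-\lambda_1$ stays between two positive constants on a time interval independent of large $n$. We take $\int_0^t(\lambda_\perp-\lambda_1)$ as the new time variable and work on $[0,T]$ with $T=1/n$. In the new time the kernel is $K^0(v-w)+\tilde K(v,w)$, where
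\[
K^0(z)=|z|^{-2-\beta}\big(x|y|^2,\,-x^2y\big)\quad\text{for }z=(x,y),\qquad
\tilde K=-\frac{A(v-w)(\tilde b(v)-\tilde b(w))}{\lambda_\perp-\lambda_1},
\]
and $\tilde b(v)=b_f(v)-\nabla b_f(0)v$. Subscripts $1$ and $\perp$ denote the $x$ and $y$ components. We will use
\begin{equation}\label{K0}
|K^0(z)|\le|x||z|^{-\beta}\le|x|^{1-\beta},\qquad|K^0_1(z)|\le|y|^2|z|^{-1-\beta}.
\end{equation}

We first fix a constant $C_0=C_0(\beta)$, then a large exponent $M$, and then $n$. Exponents denoted by $C$ do not depend on $M$ or $n$. The symbol $o(1)$ refers to $n\to\infty$ and is uniform in $k$ and $t$.

\paragraph{The bootstrap hypothesis.}
Suppose that on $[0,t_*]\subset[0,T]$, for all $k\ge n$, $v\in\supp f_k(t)$ and $w\in\supp f_{k-1}(t)$,
\begin{equation}\label{H}
k^{-C_0}\delta_k\le|x|\le k^{C_0}\delta_k,\qquad|v|\le e^{-k}|w|.
\end{equation}
For $k=n$ we read $|w|=1$. These bounds hold at $t=0$. The field $U[f_t]$ is Lipschitz uniformly on $[0,T]$. It vanishes at $0$, and its first component vanishes on $\{x=0\}$. Hence $\log|x|$ and $\log|v|$ are Lipschitz in time, uniformly over the characteristics. If we improve each inequality in \eqref{H} by a factor $2$, it follows that we may take $t_*=T$.

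\paragraph{Reduction to a triangular system.}
Let $r_k,X_k,Y_k$ be the maxima of $|v|,|x|,|y|$ on $\supp f_k(t)$. We claim that, for $t\le t_*$, the characteristics of the $k$th layer satisfy
\begin{equation}\label{red}
\begin{split}
\dot x&=\alpha_kx+\int K^0_1(v-w)\,\rd f_k(w)+O(e^{-k/2}\delta_k),\\
\dot y&=-\Omega_ky+\int K^0_\perp(v-w)\,\rd f_k(w)+O\big(e^{-k/2}(\delta_k+Y_k)\big).
\end{split}
\end{equation}
Here $\alpha_n,\Omega_n=O(1)$, $\alpha_{k+1}=\alpha_k+a_k$ and $\Omega_{k+1}=\Omega_k+\omega_k$, with
\begin{equation}\label{strain}
\begin{split}
a_k&=\int\mathsf a\,\rd f_k+O(m_k),\qquad
\mathsf a(x,|y|):=\frac{|y|^2}{|v|^{2+\beta}}\Big(1-\frac{(2+\beta)x^2}{|v|^2}\Big),\\
\omega_k&=\int\frac{x^2}{|v|^{2+\beta}}\Big(1-\frac{(2+\beta)|y|^2}{(d-1)|v|^2}\Big)\rd f_k+O(m_k).
\end{split}
\end{equation}
There are three contributions to estimate.

\emph{Outer layers, $j<k$.} By symmetry, the field generated by $f_j$ has a gradient of the form $\diag(a_j,-\omega_jI_{d-1})$ at $0$. Differentiating $K^0$ and using $|\nabla_v\tilde K(0,w)|\lesssim|w|^{1-\beta}$ gives \eqref{strain}. On $B(0,r_k)$ the gradient varies by $\lesssim r_k\int|w|^{-1-\beta}\rd f_j\lesssim j^Ce^{-k}$. The nonlinear remainder vanishes at $0$, and its first component vanishes on $\{x=0\}$. So it is $\lesssim j^Ce^{-k}r_k$, with first component $\lesssim j^Ce^{-k}|x|$. The background stays outside $B(0,1)$ and is treated in the same way. It produces $\alpha_n$ and $\Omega_n$.

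\emph{Inner layers, $j>k$.} Their total mass is at most $e^{-k}\delta_k^\beta$, and $|v-w|\ge|v|/2\ge k^{-C_0}\delta_k/2$. Write $w=(x',y')$. Since $b_1$ is odd in $x$, we have $|K_1(v,w)|\lesssim(|x|+|x'|)|v-w|^{-\beta}$. Together with $|K|\lesssim|v-w|^{1-\beta}$, this gives errors of the stated size.

\emph{The kernel $\tilde K$ inside the layer.} On the convex hull of $\supp f_k$ we have $|\nabla\tilde b|\lesssim r_k$ and, by oddness, $|\nabla_y\tilde b_1|\lesssim X_k$. With $z=v-w$, it follows that
\[
|\tilde K|\lesssim r_k^{2-\beta},\qquad|\tilde K_1|\lesssim|z|^{-\beta}(r_k|z_1|+X_k|z|)\lesssim r_kX_k^{1-\beta}.
\]
Since $r_k\le e^{-k}$ and $m_k\le k^{10}\delta_k^\beta$, this proves \eqref{red}.

To avoid distinguishing cases, we continue the layers on $(t_*,T]$ by the equations $\dot x=\alpha_kx$, $\dot y=-\Omega_ky$, with $\alpha_n=\Omega_n=0$ and without the errors in \eqref{strain}. The integrals and errors in \eqref{red} are then present only at times when \eqref{H} holds.

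\paragraph{The induction.}
Put $S_k(t)=\exp\int_0^t\alpha_k$ and $Z_k(t)=\exp(-\int_0^t\Omega_k)$. Define the numbers
\[
\hat S_k=\exp\sum_{n<j<k}\int_0^Ta_j,\qquad\hat\delta_k=\hat S_k\delta_k,\qquad
\hat\omega_k=m_k\hat\delta_k^{-\beta},\qquad\hat\Omega_k=\sum_{n\le j<k}\hat\omega_j,
\]
and $q_k=\hat\omega_k/\hat\Omega_k$ for $k>n$. We construct times $0=t_n<t_{n+1}^-<t_{n+1}<\dots<T/2$ with the following properties. Statements involving $t_k^-$ or $q_k$ concern only $k>n$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} On $\supp f_k(t)$, for $t\le T$, we have $\big||x|/(S_k\delta_k)-1\big|\le4k^{-1/2}$. Also $|v|$ is comparable to $S_k\delta_k+Z_kL_k$, with absolute constants.
\item\label{P2} For $t\le t_k^-$, $|a_k|+|\omega_k|\le k^{-10}$. The interval $[t_k^-,t_k]$ has length $\lesssim\log k/\hat\Omega_k$, and $|\omega_k|\lesssim\hat\omega_k$ on it. For $t\ge t_k$, $|a_k|\le k^{-10}$ and $\omega_k=(1+o(1))\hat\omega_k$.
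\item\label{P3} We have $4\le kq_k\le11$, $\int_0^Ta_k=(1/\beta-1+o(1))q_k$ and $\int_0^T|a_k|\le C(\beta)q_k$.
\end{enumerate}
The case $k=n$ is covered by \eqref{Y} and Phase 3 below, since $S_n,Z_n=1+o(1)$. Let $k>n$, and assume the properties for all smaller indices.

We have $(n+1)q_{n+1}=5+o(1)$. For $k>n+1$, \ref{P3} gives
\[
\frac{kq_k}{(k-1)q_{k-1}}=\Big(\frac k{k-1}\Big)^{10}\frac{e^{-\beta\int_0^Ta_{k-1}}}{1+q_{k-1}}
=1+\frac{10-(2-\beta)(k-1)q_{k-1}+o(1)}k .
\]
This ratio is $1+O(1/k)$. It exceeds $1$ if $(k-1)q_{k-1}\le4.5$, and it is less than $1$ if $(k-1)q_{k-1}\ge10.5$. Hence $4\le kq_k\le11$. From $\hat\Omega_{j+1}=(1+q_j)\hat\Omega_j$ and \ref{P3} we obtain
\begin{equation}\label{poly}
n^6k^4\lesssim\hat\Omega_k\lesssim k^{11},\qquad k^{-C_1}\le S_k(t),\,\hat S_k\le k^{C_1},
\end{equation}
where $C_1$ depends only on $\beta$. We take $C_0=C_1+1$. Summing \ref{P2} over the previous layers gives
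\begin{equation}\label{const}
\Omega_k=(1+o(1))\hat\Omega_k,\qquad S_k=(1+o(1))\hat S_k\qquad(t\ge t_{k-1}).
\end{equation}
For $n<j<k$ and $t\in[t_{j-1},t_j]$, it also gives $\Omega_k=(1+o(1))\hat\Omega_j+O(\hat\omega_j)>0$. So $Z_k$ is decreasing on $[0,T]$.

Define $t_k^-$ and $t_k$ as the times at which $Z_kL_k/\hat\delta_k$ equals $k^M$ and $k^{-M}$. At time $t_{k-1}$ the logarithm of this ratio is $k^3-k^2$ if $k=n+1$. Otherwise it is $3k^2+O(k)$, because $\int_0^{t_{k-1}}|\omega_{k-1}|=o(1)$. Thus $t_k^->t_{k-1}$. By \eqref{poly} and \eqref{const}, both times exist, $t_k-t_k^-\lesssim\log k/\hat\Omega_k$, and
\[
t_k\lesssim n^{-7}+\sum_{j>n}\frac{j^2}{n^6j^4}\lesssim n^{-7}.
\]
In particular $t_k<T/2$.

At a point $v$ of the layer where $|y|=Y_k$, we have $y\cdot K^0_\perp(v-w)\le0$ for every $w$ in the layer. Hence $\dot Y_k\le-\Omega_kY_k+Ce^{-k/2}(\delta_k+Y_k)$ almost everywhere. On $[0,T]$, and also for $k=n$, this gives
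\begin{equation}\label{Y}
Y_k\le3Z_kL_k+Ce^{-k/2}\delta_k .
\end{equation}

\emph{Phase 1: $t\le t_k^-$.} By \eqref{K0} and \eqref{H}, the integrals in \eqref{red} are at most $k^C\delta_k$. So the characteristic starting from $(x_0,y_0)$ satisfies
\[
y=Z_k\big(y_0+O(k^{C-M}L_k)\big).
\]
Two characteristics with $|y_0-y_0'|\ge k^{-M/2}L_k$ are therefore at distance at least $k^{M/2-C}\delta_k$. For fixed $y_0$, the remaining characteristics carry mass $\lesssim k^{-M/2}m_k$. By \eqref{K0}, the integral in the equation for $x$ is at most $k^{C-\beta M/2}\delta_k$. For large $M$, the quantity $x/(S_k\delta_k)$ thus moves by less than $1/k$. Also $|v|\ge k^{M-C}\delta_k$ on the layer, so \eqref{strain} gives $|a_k|+|\omega_k|\le k^{-10}$.

\emph{Phase 2: $t_k^-\le t\le t_k$.} As long as $X_k\le2\hat\delta_k$, the integrals in \eqref{red} are $\lesssim\hat\omega_k\hat\delta_k$. Their total effect during this phase is $\lesssim q_k\hat\delta_k\log k$. Hence the condition on $X_k$ persists, and
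\begin{equation}\label{ph2}
\Big|\frac{|x|}{S_k\delta_k}-1\Big|\le k^{-1/2},\qquad
y=Z_k\big(y_0+O(k^{C-M}L_k)\big)+O\Big(\frac{\log k}k\hat\delta_k\Big).
\end{equation}
In particular $|\omega_k|\lesssim\hat\omega_k$.

We now compute $\int a_k$ over this phase. Since $|\nabla\mathsf a|\lesssim|v|^{-1-\beta}$, the last error in \eqref{ph2} contributes $O(q_k\log^2k/k)$. Discard it, and put $r=Z_k|y_0|/\hat\delta_k$. Along the characteristic,
\[
\mathsf a=\hat\delta_k^{-\beta}\big(\mathsf a(1,r)+o(1)\min(r^2,r^{-\beta})\big),\qquad\dot r=-(1+o(1))\hat\Omega_kr .
\]
The variable $r$ runs from at least $k^M$ to at most $2k^{-M}$. Moreover
\[
\int_0^\infty\mathsf a(1,r)\frac{\rd r}r
=\int_0^\infty\Big(\frac r{(1+r^2)^{1+\beta/2}}-\frac{(2+\beta)r}{(1+r^2)^{2+\beta/2}}\Big)\rd r=\frac1\beta-1,
\]
and this integral converges absolutely. This proves the two integral bounds in \ref{P3}, since the other two phases contribute at most $k^{-10}$.

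\emph{Phase 3: $t\ge t_k$.} Now $Y_k\lesssim k^{-M}\hat\delta_k$ by \eqref{Y}. Put $\zeta=x/(S_k\delta_k)$ and $\eta=k^{-1/2}$. Take $0\le\phi\le1$ with $|\phi'|+|\phi''|\lesssim k$, such that $\phi=0$ where $||\zeta|-1|\le\eta$ and $\phi=1$ where $||\zeta|-1|\ge2\eta$. Then $\int\phi(\zeta)\,\rd f_k=0$ at time $t_k$. By \eqref{K0}, $|z_1K^0_1(z)|\le|z_\perp|^{2-\beta}$. Symmetrizing the double integral, we find
\[
\frac{\rd}{\rd t}\int\phi(\zeta)\,\rd f_k\le k^C\big(\delta_k^{-2}m_k^2Y_k^{2-\beta}+e^{-k/2}m_k\big)\le k^{C-M}m_k .
\]
So the set $\{||\zeta|-1|\ge2\eta\}$ has mass at most $k^{C-M}m_k$. At a point with $||\zeta|-1|\ge3\eta$, \eqref{K0} now gives
\[
\int|K_1^0(v-w)|\,\rd f_k(w)\lesssim k^{C-M}m_kY_k^{1-\beta}+m_kY_k^2(\eta S_k\delta_k)^{-1-\beta}\le k^{C-M}\delta_k .
\]
For large $M$, no characteristic can reach $||\zeta|-1|=4\eta$. The last part of \ref{P2} follows from \eqref{strain}. The three phases together give \ref{P1}, and the induction is complete.

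\paragraph{Conclusion.}
Property \ref{P1} and \eqref{poly} improve the first two inequalities in \eqref{H}. By \ref{P2} and \ref{P3}, $S_k\le2S_{k-1}$ and $Z_k\le2Z_{k-1}$. For $k>n+1$, \ref{P1} therefore gives
\[
|v|/|w|\lesssim\max(\delta_k/\delta_{k-1},\,L_k/L_{k-1})\lesssim e^{-2k}.
\]
For $k=n+1$ the ratio is $\lesssim L_{n+1}/\delta_n$, and for $k=n$ it is $\lesssim\delta_n$. So the last inequality in \eqref{H} is improved too.

We may thus take $t_*=T$, and the layers are those of the true solution. At the final time, \ref{P1} gives $P(f)\gtrsim\sum_k\hat\omega_k$, which is infinite by \eqref{poly}. This contradicts \eqref{lip}. Hence $T_M<\infty$.\qed

\subsection{Proof of Theorem \ref{thm:fail}}
By Lemma \ref{lem:back}, we can fix $R>1$ such that $g=\frac12(\delta_{Re_2}+\delta_{-Re_2})$ satisfies $\partial_2(b_g)_2(0)>\partial_1(b_g)_1(0)$. For a small $\eta>0$ let
\[
f^0=\eta\,\delta_0+\sum_{k\ge0}m_k(\delta_{\rho_ke_2}+\delta_{-\rho_ke_2}),\qquad
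\rho_k=\eta2^{-k},\quad m_k=\eta2^{-k\beta/2}\quad(k\ge1),
\]
where $\rho_0=R$ and $m_0$ makes the total mass one. Obtain $\nu^n_0$ by moving the atoms with $k>n$ to $\pm\rho_ne_2$, which increases $m_n$. Obtain $\tilde\nu^n_0$ by also splitting the central atom into equal parts at $\pm\rho_ne_1$. Both measures are within $\rho_n$ of $f^0$ in $W_\infty$.

If a measure is carried by a line, then on that line its field $b$ is parallel to the line, by symmetry. So $K$ vanishes between points of the line, and $\nu^n$ is stationary.

By reflection symmetry, the particles of $\tilde\nu^n_t$ are at $\pm x(t)e_1$ and $\pm r_k(t)e_2$ for $0\le k\le n$, with $x,r_k>0$. Put $\lambda_k=b_2(r_ke_2)/r_k-b_1(xe_1)/x$, where $b=b_{\tilde\nu_t^n}$. The system \eqref{ode} reads
\[
\dot x=2x\sum_{k=0}^n\frac{m_k\lambda_kr_k^2}{(x^2+r_k^2)^{1+\beta/2}},\qquad
\dot r_k=-\frac{\eta\lambda_kx^2r_k}{(x^2+r_k^2)^{1+\beta/2}} .
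\]
We have $|\lambda_k|\lesssim1$. If $\eta$ is small, Lemma \ref{lem:back} gives $\lambda_k\ge c>0$ for $k\ge1$, as long as $|r_0-R|\le\eta$ and $x,r_1,\dots,r_n\le\eta$. Then $r_1,\dots,r_n$ decrease and $|\dot r_0|\lesssim\eta x^2$. So these conditions persist while $t\le1$ and $x\le x_*$, for a small $x_*$ independent of $n$.

On this time interval $\dot x\ge-Cx$, so $x(t')\le Cx(t)$ for $t'\le t$. In particular $\rho_n\le Cx(t)$. The equation for $r_k$ gives
\[
r_k(t)^{2+\beta}\ge\rho_k^{2+\beta}-C'x(t)^2 .
\]
If $x_*$ is small, there is $k\in\{1,\dots,n\}$ with $2C'x(t)^2\le\rho_k^{2+\beta}\le2^{3+\beta}C'x(t)^2$. For this $k$, both $r_k(t)$ and $\rho_k$ are comparable to $x(t)^{2/(2+\beta)}\ge x(t)$. Keeping only this term and the term with index $0$, and decreasing $x_*$ if necessary,
\[
\dot x\ge cx\rho_k^{-\beta/2}-Cx\ge c'x^{2/(2+\beta)} .
\]
Hence $x(t)\ge c''t^{(2+\beta)/\beta}$, with $c''>0$ independent of $n$.

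While $x\in[x_*/2,x_*]$, the speed $|\dot x|$ is bounded uniformly in $n$. So for large $n$ the condition $x\le x_*$ holds up to a time $t_0>0$ independent of $n$. Testing with the function $|v\cdot e_1|$ gives $W_1(\tilde\nu^n_t,f^0)\ge\eta x(t)$, and the theorem follows.\qed

\appendix
\section{The interacting particle system}\label{app}
\begin{proof}[Proof of Lemma \ref{lem:ode}]
We use the moments of inertia of subsystems, a device familiar from point vortex dynamics \cite{MP}. The system is smooth away from collisions, and conservation of energy keeps the particles bounded. Let $[0,T)$ be a finite interval without collisions. For a set $I$ of at least two indices with centre of mass $\bar v_I$, put
\[
V_I=\sum_{i\in I}m_i|v_i-\bar v_I|^2 .
\]
We show that $\inf_{[0,T)}V_I>0$ by downward induction on $|I|$.

For the full set, $V_I$ is constant. Suppose that the claim holds for all larger sets. When $V_I$ is small, the lower bound on $V_{I\cup\{j\}}$ keeps each $v_j$ with $j\notin I$ at a fixed distance from the convex hull of the particles in $I$. The forces inside $I$ cancel by \eqref{struct}. At such times,
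\[
\dot V_I=2\sum_{i\in I}\sum_{j\notin I}m_im_j(v_i-\bar v_I)\cdot\big(K_\mu(v_i,v_j)-K_\mu(\bar v_I,v_j)\big)\ge-CV_I .
\]
This proves the claim. The case $|I|=2$ shows that the solution continues beyond $T$.
\end{proof}

\end{document}
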